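\documentclass[aps,onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{Optimal steady state entanglement between qubits linked by a lossy cavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much stationary entanglement one lossy cavity can sustain between two independently decaying qubits. A state of the qubits can be held to any accuracy by a static Hamiltonian if and only if their decay raises its entropy at a rate not exceeding the photon loss rate $\kappa$. For qubits of decay rate $\gamma$, the best concurrence is then $1-(1+o(1))e^{-\kappa/\gamma}$ at large $\kappa/\gamma$, whereas existing schemes leave an error of order $\gamma/\kappa$ or more. This asymptotic optimum can be reached with ordinary Jaynes--Cummings couplings, by changing only the Hamiltonian of the cavity. The price is a strongly nonlinear cavity and large photon numbers.
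\end{abstract}

\maketitle

\section{Introduction}

Entanglement that survives in the steady state of an open system needs no timing and no measurement, and much work has gone into producing it in coupled cavities. Angelakis, Mancini and Bose \cite{amb} considered two decaying polaritonic qubits linked by a lossy central cavity. They found that a classical pump on that cavity gives a stationary concurrence of about $0.3$. A similar value appears for directly coupled driven qubits \cite{li}, and it can be raised by controlling the phases of several pumps \cite{adk}. Sauer, Gneiting and Buchleitner \cite{sauer} optimized over all Hamiltonians of two decaying qubits with no mediator, and found numerically a ceiling of $1/2$. Bath engineering passes this ceiling by using the cavity loss, of rate $\kappa$, to repair the qubit decay, of rate $\gamma$ \cite{leghtas,reiter,aron,doucet,brown}. The repair rate in these schemes is at best of order $\kappa$, so the error is of order $\gamma/\kappa$ or larger. Schemes that store the qubits in stable ground states \cite{kastoryano} address a different problem, since every entangled state of our qubits decays. To our knowledge, the best entanglement allowed by given values of $\kappa$ and $\gamma$ has not been determined.

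Here we find this optimum over all static Hamiltonians, and show that its error is exponentially small in $\kappa/\gamma$. A damped cavity can remove at most one nat of entropy per photon lifetime, and we prove that this is the only restriction on the states it can hold. We then show that the optimal error, including its prefactor, is reached in the system of Ref.~\cite{amb} with the same form of coupling and the same losses. Only the pump and detuning of the central cavity are replaced, by a nonlinear cavity Hamiltonian.

The entropy rate used below is known as a measure of the cost of control \cite{horowitz}. Its necessity here follows by combining two known inequalities \cite{holevo,petz}, which we derive in the form needed. Our main contribution is the converse construction and its realization with Jaynes--Cummings couplings. The construction stores information by rescaling an integer, as asymmetric numeral systems do \cite{duda}. It is related in spirit to embezzling \cite{vandam} and to the characterization of entropy by catalysis \cite{wilming}.

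\section{The Model}

Let $\sigma_j=\ket{g}_j\bra{e}$, $j=1,2$, be the lowering operators of the qubits and $a$ that of the cavity. With $D[L]\omega=L\omega L^\dagger-\frac12\{L^\dagger L,\omega\}$, the joint state obeys
\begin{equation}
\dot\omega=-i[H,\omega]+\cD\omega,\qquad
\cD=\sum_m D[L_m]+\kappa D[a],\qquad \kappa>0,
\label{me}
\end{equation}
where $L_m=\sqrt\gamma\,\sigma_m$. We write $k=\kappa/\gamma$, and $\rho$ for the state with the cavity traced out. Our general statements hold equally for any $d$-level system with finitely many jump operators $L_m$.

We allow any self-adjoint $H$, but pay special attention to
\begin{equation}
H=J(S_+a+S_-a^\dagger)+H_c,\qquad S_-=S_+^\dagger=\sigma_1+\sigma_2,
\label{jc}
\end{equation}
where $H_c$ acts on the cavity alone. The model of Ref.~\cite{amb} is the case $H_c=-\Delta a^\dagger a+\alpha a^\dagger+\alpha^*a$. We use the qubit basis $\ket G=\ket{gg}$, $\ket E=\ket{ee}$, $\ket T=(\ket{eg}+\ket{ge})/\sqrt2$, $\ket S=(\ket{eg}-\ket{ge})/\sqrt2$.

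A steady state is a density operator with finite $\langle(a^\dagger a)^2\rangle$, so that $\cD\omega$ is of trace class, which satisfies
\begin{equation}
\omega=U_t\omega U_t^\dagger+\int_0^tU_s(\cD\omega)U_s^\dagger\,ds,\qquad U_t=e^{-iHt},\quad t\ge0 .
\label{int}
\end{equation}
On a finite-dimensional invariant space this means that, for every observable $O$,
\begin{equation}
\Tr\,\omega\left(i[H,O]+\cD^\dagger O\right)=0 .
\label{test}
\end{equation}

For $\rho=\sum_ip_i\ket i\bra i$, the rate at which the jumps $L_m$ raise the entropy is
\begin{equation}
\cR(\rho)=\sum_{i,i'}w_{i'i}\,p_i\ln\frac{p_i}{p_{i'}},\qquad
w_{i'i}=\sum_m|\bra{i'}L_m\ket i|^2 .
\label{rate}
\end{equation}
Terms with $w_{i'i}p_i=0$ vanish, and $\cR$ may be $+\infty$.

We need three facts about steady states.

\emph{(a) Unpumped levels are empty.} Let $Q_n$ project on photon numbers $\ge n$, and suppose that $H$ commutes with $Q_M$, $M\geq1$. If Eq.~(\ref{test}) holds for all $O=Q_n$ with $n\ge M$, then $Q_M\omega=0$. Otherwise, let $n\ge M$ be the lowest populated level in this range. Then $Q_n$ commutes with $Q_M\omega Q_M$, so the Hamiltonian drops out of Eq.~(\ref{test}). What remains is $-\kappa n$ times the population of level $n$, a contradiction. The same argument applies to the total number of excitations of qubits and cavity.

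\emph{(b) Elimination of a fast scale.} In finite dimension let $H=\mu^2A+\mu B+F$. Let $P_x$ be the spectral projectors of $A$, and assume $P_xBP_x=0$. Then every limit point $\omega$ of steady states as $\mu\to\infty$ commutes with $A$. It satisfies Eq.~(\ref{test}) for all $O$ commuting with $A$, with $H$ replaced by
\begin{equation}
H_{\rm eff}=\sum_xP_x\Big(F+\sum_{y\ne x}\frac{BP_yB}{x-y}\Big)P_x .
\label{eff}
\end{equation}
This is the usual Schrieffer--Wolff argument \cite{sw}. Dividing Eq.~(\ref{me}) by $\mu^2$ gives $[A,\omega]=0$. With $Y=\sum_{x\ne y}P_xBP_y/(x-y)$ we have
$e^{Y/\mu}He^{-Y/\mu}=\mu^2A+F+\frac12[Y,B]+O(1/\mu)$.
Insert the observable $e^{-Y/\mu}Oe^{Y/\mu}$ in Eq.~(\ref{test}) and take the limit. Only the diagonal blocks of $F+\frac12[Y,B]$ contribute, and they give Eq.~(\ref{eff}).

\emph{(c) Successive limits and uniqueness.} In finite dimension, Eq.~(\ref{test}) is preserved under limits of $H$ and $\omega$. By compactness, if all limit points of a family of steady states lie in an open set, so do all its members far enough along the family. We may therefore take several limits in turn, fixing each parameter at a finite value. For the two qubits, the generator with Hamiltonian $sH$ has a one-dimensional kernel at $s=0$. Its minors are polynomials in $s$, so the same is true for all but finitely many $s$. An arbitrarily small rescaling of $H$ thus makes the steady state unique, and hence attractive on the invariant space \cite{schirmer}.

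Finally, call $n\bmod3$ the \emph{class} of the Fock level $n$, and call an operator \emph{neutral} if it preserves the class. Let $\bar\cD$ be $\cD$ with $D[a]$ replaced by $\sum_{c=0}^2D[a\Pi_c]$, where $\Pi_c$ projects on class $c$. The two dissipators act identically on neutral operators, and keep them neutral. So if $H$ and $\omega$ are neutral and Eq.~(\ref{test}) holds for neutral $O$, then $\omega$ is a steady state for $H$ and $\bar\cD$. Facts (a)--(c) also hold for $\bar\cD$.

\section{Steady State Entanglement}

Let $C_*(k)$ be the supremum of the concurrence $C(\rho)$ \cite{wootters} over all Hamiltonians and all their steady states. Let $C_J(k)$ be the supremum over Hamiltonians of the form (\ref{jc}) with a unique steady state. We prove the following.

\begin{enumerate}
\item[(I)] Every steady state satisfies $\cR(\rho)\le\kappa$. Conversely, let $\cR(\tau)\le\kappa$ and $\delta>0$. Then there is a Hamiltonian acting on finitely many Fock levels, all of whose steady states satisfy $\|\rho-\tau\|_1<\delta$. In particular,
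\begin{equation}
C_*(k)=\sup\{C(\tau):\ \cR(\tau)\le\kappa\}.
\label{exact}
\end{equation}
\item[(II)] For every $k>0$ we have $C_J(k)\ge C_0(k)$, where $C_0\in(\frac12,1)$ solves
\begin{equation}
C_0\ln\frac{C_0}{1-C_0}=k .
\label{c0}
\end{equation}
As $k\to\infty$, both $1-C_*$ and $1-C_J$ equal
\begin{equation}
e^{-k}\left[1+O(ke^{-k/2})\right].
\label{asym}
\end{equation}
\end{enumerate}

\emph{The entropy condition is necessary.} Diagonalize a steady state as $\omega=\sum_up_u\ket u\bra u$. For an operator $L$ define
\[
s(L,\omega)=\sum_{u,v}|L_{uv}|^2\,p_v\ln\frac{p_v}{p_u}.
\]
We will use repeatedly that
\begin{equation}
p_v\ln(p_v/p_u)\ge p_v-p_u .
\label{log}
\end{equation}
The negative terms of $s(L,\omega)$ thus sum in modulus to at most $\Tr\,\omega LL^\dagger$, which is finite for all our jump operators. This justifies the rearrangements below.

Let $P$ project on the eigenvalues of $\omega$ larger than $x>0$. Among projectors of its rank, $P$ has the largest expectation in $\omega$, so $\Tr\,PU_t\omega U_t^\dagger\le\Tr\,P\omega$. Letting $t\to0$ in Eq.~(\ref{int}) gives $\Tr\,P\cD\omega\ge0$. In other words, the jumps carry no more probability downward across the level $x$ than upward. A jump $v\to u$ crosses all levels between $p_v$ and $p_u$, so integration with the measure $dx/x$ gives
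\begin{equation}
\sum_ms(L_m,\omega)+\kappa\,s(a,\omega)\le0 .
\label{balance}
\end{equation}
By Eq.~(\ref{log}), $s(a,\omega)\ge\langle a^\dagger a\rangle-\langle aa^\dagger\rangle=-1$. This is the infinitesimal form of the entropy gain bound for attenuation \cite{holevo}.

For the other terms we follow the monotonicity argument for quasi-entropies \cite{petz}. An elementary integration gives
\begin{equation}
s(L,\omega)=\int_0^\infty\Big[\sum_{u,v}\frac{p_v^2|L_{uv}|^2}{p_u+tp_v}-\frac{\Tr\,\omega L^\dagger L}{1+t}\Big]dt .
\label{rep}
\end{equation}
Completing the square in each term shows that, for every bounded $X$,
\begin{equation}
\sum_{u,v}\frac{p_v^2|L_{uv}|^2}{p_u+tp_v}\ge
\Tr\,\omega\left(X^\dagger L+L^\dagger X-XX^\dagger-tX^\dagger X\right).
\label{var}
\end{equation}
In finite dimension, equality holds for $X_{uv}=p_vL_{uv}/(p_u+tp_v)$, taken as zero when $p_v=0$. Take $L=L_m$, and let $X$ act on the system alone. The right side of Eq.~(\ref{var}) then depends only on $\rho$, and we may choose the $X$ that is optimal for $\rho$. Hence $s(L_m,\omega)\ge s(L_m,\rho)$. Since $\cR(\rho)=\sum_ms(L_m,\rho)$, Eq.~(\ref{balance}) gives $\cR(\rho)\le\kappa$.

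Equations (\ref{rep}) and (\ref{var}) also show that $\cR$ is convex.

\emph{The entropy condition is sufficient.} The maximally mixed state has $\cR=0$. By convexity, mixing a little of it into $\tau$ makes $\tau$ of full rank with $\cR(\tau)<\kappa$. By continuity we may then assume that
\[
\tau=\sum_{i=1}^d\tau_i\ket i\bra i,\qquad \tau_i=t_i/t,\qquad t=\sum_it_i,
\]
with positive integers $t_i$. The idea is to make every eigenvector of $H$ look like $\tau$ on the system. A system jump $i\to i'$ then rescales the photon number by about $\tau_i/\tau_{i'}$ on average. The logarithm of the photon number rises at the mean rate $\cR(\tau)$ and falls at the rate $\kappa$, so it does not run away.

Put $\ell=3d$. Partition the product basis into \emph{cells}, labelled by $b\ge0$ and $j\in\mathbb Z_\ell$:
\begin{equation}
\mathcal C_{b,j}=\left\{\ket{i,n}:\ \ell t_ib\le n<\ell t_i(b+1),\quad n\equiv j+3i \pmod \ell\right\}.
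\label{cell}
\end{equation}
Each cell contains $t_i$ vectors with system label $i$. Its $t$ photon numbers are distinct and belong to one class. In each cell take the discrete Fourier basis. All its amplitudes have modulus $t^{-1/2}$, so each Fourier vector has reduced state exactly $\tau$.

Keep the cells with $b<\Lambda$, and set $M=\ell t_{\max}\Lambda$. The remaining vectors $\ket{i,n}$ with $n<M$ will be called \emph{overflow} states. Let $H=\lambda H_0$, where $H_0$ vanishes on $n\ge M$ and has the kept Fourier vectors and the overflow states as eigenvectors, with distinct eigenvalues. This Hamiltonian is neutral. By (a), its steady states live on $n<M$. By (b), their limit points as $\lambda\to\infty$ are mixtures of these eigenvectors. Such a limit point has $\|\rho-\tau\|_1\le2p_{\rm ov}$, where $p_{\rm ov}$ is the weight of the overflow. It remains to show that $p_{\rm ov}\to0$ as $\Lambda\to\infty$.

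For this we use an observable $V$ that is diagonal in the product basis and constant on the kept cells. It commutes with $H_0$, so
\begin{equation}
\Tr\,\omega\,\cD^\dagger V=0 .
\label{lyap}
\end{equation}
The operator $\cD^\dagger V$ commutes with the photon number. Its expectation in a Fourier vector is therefore the average of its diagonal elements over the cell. We call this number the \emph{drift} of the cell. It is the mean rate of change of $V$ under the classical jumps $\ket{i,n}\to\ket{i',n}$, of rate $w_{i'i}$, and $\ket{i,n}\to\ket{i,n-1}$, of rate $\kappa n$.

Ignore the cutoff for a moment. With $x=b+1$ and $0<\eta<1$, give $V$ the value
\[
x^\eta+\eta\,h_j\,x^{\eta-1}
\]
on $\mathcal C_{b,j}$, where the constants $h_j$ are chosen below. The $O(1)$ terms that follow are uniform in $b$ and $\Lambda$.

A photon loss always changes $j$ to $j-1$. Its rate, averaged over the cell, is $\kappa\ell\theta b+O(1)$, where $\theta=\sum_i\tau_it_i$. It also lowers $b$ by one when $n=\ell t_ib$. This occurs at the average rate $\kappa\ell\pi_jb$, where $\pi_j$ is the sum of the $\tau_i$ with $j+3i\equiv0\pmod\ell$. Since $\sum_j\pi_j=1$, we can solve $\theta(h_{j-1}-h_j)=\pi_j-1/\ell$ for $h$. The cavity then contributes to the drift
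\[
\kappa\ell\eta\,x^\eta\left[\theta(h_{j-1}-h_j)-\pi_j\right]+O(1)=-\kappa\eta\,x^\eta+O(1).
\]
A system jump $i\to i'$ keeps $n$ fixed, and so changes $x$ to $x\tau_i/\tau_{i'}+O(1)$. The total drift is thus $\phi(\eta)x^\eta+O(1)$, with
\begin{equation}
\phi(\eta)=\sum_{i,i'}w_{i'i}\tau_i\left[(\tau_i/\tau_{i'})^\eta-1\right]-\kappa\eta .
\end{equation}
Now $\phi(0)=0$ and $\phi'(0)=\cR(\tau)-\kappa<0$. Fix $\eta$ so that $\phi(\eta)<0$.

To restore the cutoff, redefine $V$ on the overflow as $V_{\max}+\zeta\Lambda^\eta n/M$. Here $V_{\max}=\Lambda^\eta+O(1)$ is the largest value on the kept cells, and $\zeta>0$. This raises $V$ by at most $\zeta\Lambda^\eta+O(1)$. The overflow can be entered only by system jumps, whose rates are bounded, and only from cells with $x\ge\Lambda t_{\min}/t_{\max}$. For a small enough $\zeta$, independent of $\Lambda$, the extra drift is absorbed by $\phi(\eta)x^\eta$. All kept cells then have drift at most a constant $c_1$, independent of $\Lambda$.

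On the overflow, a system jump cannot raise $V$, while a photon loss lowers it by at least $\zeta\Lambda^\eta/M$. Since $n\ge Mt_{\min}/t_{\max}$ there, the drift is at most $-c_2\Lambda^\eta$, with $c_2=\kappa\zeta t_{\min}/t_{\max}$. Equation (\ref{lyap}) gives
\begin{equation}
p_{\rm ov}\le\frac{c_1}{c_2}\,\Lambda^{-\eta}\longrightarrow0 .
\end{equation}
Taking $\Lambda$ large and then $\lambda$ large proves (I). Since $V$ is neutral, the construction works equally for $\bar\cD$.

\emph{The concurrence.} The state $\tau=p\ket T\bra T+q\ket S\bra S+s\ket G\bra G$, with $p\ge q$, has
\begin{equation}
C=p-q,\qquad \cR=\gamma\Big(p\ln\frac ps+q\ln\frac qs\Big).
\label{family}
\end{equation}
Setting $q=0$ gives $C_*\ge C_0$. Equation (\ref{c0}) implies $\ln[C_0/(1-C_0)]\ge k$, so
\begin{equation}
1-C_0(k)\le\frac1{1+e^k}.
\label{upper}
\end{equation}
The choice $(p,q,s)=(0.510,\,0.007,\,0.483)$ has $\cR/\gamma<0.0278-0.0296<0$. Hence $C_*\ge0.503$ for every $\kappa>0$. Even an almost lossless cavity lifts the ceiling of Ref.~\cite{sauer} by a fixed amount.

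For the opposite bound, let $\rho$ have $C=1-\epsilon$ with $0<\epsilon\le\frac14$. Let $p_1$ be its largest eigenvalue, and let $c$ be the concurrence of the corresponding eigenvector $\ket1$. With $\tilde\rho$ the spin-flipped state, Wootters' formula gives $C\le\|\sqrt\rho\sqrt{\tilde\rho}\|\le p_1$. Convexity gives $C\le p_1c+1-p_1$. Thus
\[
1-p_1\le\epsilon,\qquad p_1(1-c)\le\epsilon .
\]
In the state $\ket1$, each qubit has a Bloch vector of length $r=\sqrt{1-c^2}$, and $p_1r\le\sqrt{2\epsilon}$. If $z$ is the vertical component of that vector, then
\[
\langle\sigma^\dagger\sigma\rangle-|\langle\sigma\rangle|^2=\frac{1+z}2-\frac{r^2-z^2}4\ge\frac{1-r}2 .
\]
Adding the two qubits, $\sum_{i'\ne1}w_{i'1}\ge\gamma(1-r)$. We also have $\sum_iw_{i'i}\le2\gamma$ for every $i'$.

Now split the sum (\ref{rate}) into three parts. The jumps out of $\ket1$ give at least $\gamma p_1(1-r)\ln[(1-\epsilon)/\epsilon]$. The jumps into $\ket1$ give at least $-2\gamma\epsilon\ln(1/\epsilon)$. By Eq.~(\ref{log}), the others give at least $-2\gamma\epsilon$. Every steady state therefore obeys
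\begin{equation}
k\ge\left(1-\epsilon-\sqrt{2\epsilon}\right)\ln\frac{1-\epsilon}{\epsilon}-2\epsilon\Big(1+\ln\frac1\epsilon\Big).
\label{lower}
\end{equation}
The right side decreases with $\epsilon$. The case $\epsilon=0$ is excluded, since then $\cR=\infty$. For large $k$ and $\epsilon\le e^{-k}$, Eq.~(\ref{lower}) gives
\[
\ln(1/\epsilon)\le k+O\left(\sqrt\epsilon\,\ln(1/\epsilon)\right)\le k+O(ke^{-k/2}).
\]
Together with Eq.~(\ref{upper}), this proves Eq.~(\ref{asym}) for $C_*$. Since $C_J\le C_*$, statement (II) will follow once we show that $C_J\ge C_0$.

\emph{Changing only the cavity.} Fix $C\in(\frac12,C_0)$ and let $\tau=C\ket T\bra T+(1-C)\ket G\bra G$. The span of $\ket G$ and $\ket T$ is invariant under the qubit decay, which acts there as $\gamma D[\ket G\bra T]$. Apply the cell construction to this two-level system, with the dissipator $\bar\cD$. It gives a neutral Hamiltonian on $n<M$, with $M$ a multiple of $3$, all of whose steady states have $\rho$ close to $\tau$. We can write it as
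\[
H_1=F+\sqrt2\left(\ket T\bra G\,Z+\ket G\bra T\,Z^\dagger\right)+2\ket T\bra T\,X,
\]
with neutral cavity operators $F=F^\dagger$, $X=X^\dagger$ and $Z$. We obtain $H_1$ from Eq.~(\ref{jc}) in three steps, using (c) to chain the limits. The first two steps use $\bar\cD$.

First, consider on $n<M$ the Hamiltonian
\[
H_2=F+S_+Z+S_-Z^\dagger+S_+S_-X-\chi S_-S_+ .
\]
The operator $S_-S_+$ equals $2$ on $\ket G$ and $\ket T$, and $0$ on $\ket S$ and $\ket E$. Apply (b) as $\chi\to\infty$, with $B=0$. The observable $O=\ket S\bra S+\ket E\bra E$ commutes with $H_{\rm eff}$ and satisfies $\bar\cD^\dagger O=-\gamma O$. So $\ket S$ and $\ket E$ are empty in the limit. On the remaining space $H_{\rm eff}=H_1$.

Second, we remove the terms quadratic in $S_\pm$, using higher Fock levels as mediators in the manner of perturbative gadgets \cite{oliveira}. Write $X=X_+^2-X_-^2$ with neutral Hermitian $X_\pm$. Let $E_\nu=\sum_{n<M}\ket{n+\nu M}\bra n$ for $\nu=1,2,3$, and take
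\[
A=E_1E_1^\dagger+E_2E_2^\dagger-E_3E_3^\dagger,\qquad
B=\sqrt\chi\,S_+E_1+S_-E_2X_-+S_-E_3X_++\text{h.c.}
\]
Set $H_3=\mu^2A+\mu B+F+S_+Z+S_-Z^\dagger$. On $n<M$, Eq.~(\ref{eff}) gives exactly $H_2$. The effective Hamiltonian commutes with $Q_M$, so by (a) the higher levels are empty in the limit $\mu\to\infty$. With $\mu$ fixed and large, we have arrived at
\[
H_3=F'+S_+Z'+S_-Z'^\dagger ,
\]
where $F'$ and $Z'$ are neutral cavity operators on $n<M'=4M$.

Third, we produce $Z'$ from the Jaynes--Cummings coupling, now with the true dissipator $\cD$. Let $K$ be a cavity operator of finite rank that raises the class by one, modulo $3$. For $g>0$ take
\[
A=\sum_{c=0}^2c\,\Pi_c,\qquad B=R+R^\dagger,\qquad R=gS_-a^\dagger+K/g .
\]
On class $c$, Eq.~(\ref{eff}) produces the second-order term $\beta R^\dagger R+\beta'RR^\dagger$. Here $\beta=1/(c-c_+)$ and $\beta'=1/(c-c_-)$, with $c_\pm=(c\pm1)\bmod3$. We regard $\beta$ and $\beta'$ as invertible diagonal cavity operators, and set
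\begin{equation}
H=\mu^2A+\mu B+F'-(\beta K^\dagger K+\beta'KK^\dagger)/g^2 .
\label{final}
\end{equation}
This has the form (\ref{jc}), with $J=\mu g$ and bounded $H_c$. Its effective Hamiltonian is
\[
F'+S_+Z''+S_-Z''^\dagger+g^2\left(\beta S_+S_-aa^\dagger+\beta'S_-S_+a^\dagger a\right),\qquad
Z''=\beta aK+\beta'Ka .
\]
In the Fock basis, with $K_{m,-1}=0$,
\[
Z''_{mn}=\beta_m\sqrt{m+1}\,K_{m+1,n}+\beta'_m\sqrt n\,K_{m,n-1}.
\]
Set row $0$ of $K$ to zero. Determine rows $1,\dots,2M'$ in turn from the equations $Z''_{mn}=Z'_{mn}$ for $m<2M'$, and set all later rows to zero. By induction, $K_{m+1,n}\ne0$ only if $m\equiv n\pmod3$ and $|m-n|<M'$. Thus $K$ raises the class by one and acts only on $n\le3M'$. Moreover, $Z''-Z'$ is confined to row $2M'$ and to columns $n>M'$.

Above $3M'+2$ total excitations, the Hamiltonian (\ref{final}) conserves their number. By (a), all its steady states lie in the finite-dimensional invariant space below this threshold. On that space let $\mu\to\infty$ and then $g\to0$. The limit points are neutral, and are steady states for $\bar\cD$ and $F'+S_+Z''+S_-Z''^\dagger$. This Hamiltonian commutes with $Q_{M'}$ and equals $H_3$ on $n<M'$. By (a), the limit points are steady states of $H_3$.

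Finite values of all the parameters therefore give a Hamiltonian (\ref{jc}) whose steady states have $\rho$ as close to $\tau$ as we wish. The rescaling in (c) preserves the form (\ref{jc}) and makes the steady state unique. Hence $C_J\ge C_0$, which completes the proof of (II).

\emph{Verification and orders of magnitude.} The entanglement produced in this way is detected by the standard witness
\[
W=\tfrac12-\ket T\bra T=\tfrac14\left(1-\sigma_1^x\sigma_2^x-\sigma_1^y\sigma_2^y+\sigma_1^z\sigma_2^z\right).
\]
It needs three local measurement settings, and $\Tr\,W\tau=\frac12-C<0$. By Eq.~(\ref{c0}), a concurrence of $0.9$ is attainable at $\kappa=2\gamma$, and $0.99$ at $\kappa=4.55\gamma$. An error of order $\gamma/\kappa$ would require $\kappa$ of order $100\gamma$ for the latter. At $\kappa=10\gamma$, Eqs.~(\ref{upper}) and (\ref{lower}) place both $1-C_*$ and $1-C_J$ between $4.1\times10^{-5}$ and $4.6\times10^{-5}$.

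\section{Conclusion}

We have characterized the states that one lossy cavity can sustain in a decaying system. Up to arbitrarily small errors, they are exactly those whose entropy rate is at most $\kappa$. For two qubits, the least distance of the concurrence from one is asymptotically $e^{-\kappa/\gamma}$. It can be reached while the qubits interact only through their Jaynes--Cummings couplings to the cavity. The linear error of earlier schemes is thus not a limit set by the losses.

These results concern the master equation (\ref{me}) with unrestricted Hamiltonian strength, and are not an experimental proposal. The construction uses a strongly nonlinear cavity and Fock levels of order at least $1/(1-C)$. We have not bounded the required coupling $J$ or the relaxation time, and for polaritons a large $J$ must remain compatible with their description as two-level systems. Nor have we evaluated the supremum (\ref{exact}) in closed form at finite $\kappa/\gamma$. How much of the exponential gain survives with a fixed low-order nonlinearity remains open.

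\end{document}
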